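\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Derivation of the Generalized Hartman-Watson Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize {\bf Key Words}: Laguerre process, generalized Hartman-Watson law, Laplace transform, modified Bessel function.}

\begin{abstract}
For the $2\times2$ Laguerre process $X$, Demni found the conditional density of $\int_0^t\tr(X_s^{-1})\,ds$ given $X_t$ by means of Girsanov's theorem, hypergeometric functions of matrix argument and the Gross-Richards formula. We replace these tools by one bounded martingale and one elementary change of variables, which exhibit the law as a mixture of classical Hartman-Watson laws. The same computation gives the law of the first time at which $X$ is singular. We also correct a sign in the case of equal eigenvalues.
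\end{abstract}

\section{Introduction}

The Laguerre process (K\"onig and O'Connell 2001) is the complex counterpart of the Wishart process of Bru (1991). In the square case, it is $X_t=B_t^{\star}B_t$, where $B$ is an $m\times m$ complex Brownian matrix started at an invertible matrix. The conditional law of
\begin{equation*}
A_t:=\int_0^t\tr(X_s^{-1})\,ds
\end{equation*}
given $X_t$ is called the \emph{generalized Hartman-Watson law}. For $m=1$ it goes back to Hartman and Watson (1974), and its density is due to Yor (1980). Donati-Martin et al.\ (2004) introduced the matrix version in the real case and found its Laplace transform; see also Leung (2020). The main result of Demni (2007, Proposition 8) is its density in the complex case for $m=2$.

Demni's proof, the only one we know, has several stages. Laguerre processes of every dimension $2+\nu$ are constructed and compared by Girsanov's theorem. Their semi-groups are identified through a Laplace transform of zonal polynomial series (Faraut and Kor\'anyi 1994). The formula of Gross and Richards (1991) turns these series into determinants of Bessel functions. Lommel's integral, a product formula and a contour integral then give the density as a triple integral, which is finally reduced.

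The proof below stays with the given process and needs no zonal polynomials. A bounded martingale gives the Laplace transform of a suitably weighted law of $X_t$. We invert it using the following fact: a $2\times 2$ determinant in the eigenvalues, divided by their difference, keeps this form under the Laplace transform. The reason is that a diagonal entry of a $2\times2$ Hermitian matrix is uniformly distributed between the eigenvalues. A single differentiation of the product formula then displays the law as a mixture of scalar Hartman-Watson laws. Besides It\^o's formula and textbook facts on Laplace transforms and special functions, we quote only Yor's formula for $m=1$.

The ingredients have precedents. Our martingale is the product of the Girsanov density and the Laplace transform martingale which appear separately in Demni (2007), after Donati-Martin et al.\ and Bru. Craddock and Lennox (2009) compute Feynman-Kac kernels of one-dimensional diffusions by inverting a transform of the same kind. The determinant identity amounts to the $2\times2$ case of the integral of Harish-Chandra (1957) and Itzykson and Zuber (1980), and is close to the derivative principle (see Kieburg and Zhang 2020). The product formula and Yor's inversion are both used by Demni, who quotes the former from tables; we prove it.

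Section 2 contains the martingale and Section 3 the inversion. The density is obtained in Section 4. In Section 5 we recover Demni's other explicit formula, for the first zero of $\det X$. Section 6 concludes, and the Appendix gathers what is needed on Bessel functions.

\section{Laguerre process and a bounded martingale}

Let $\Omega$ be the cone of positive definite Hermitian $2\times2$ matrices, with the measure $dz=dz_{11}\,dz_{22}\,d\Re z_{12}\,d\Im z_{12}$. The eigenvalues of $z\in\Omega$ are written $z_1,z_2$.

\begin{defi}
A Laguerre process of index $\mu$ (or dimension $2+\mu$) started at $x\in\Omega$ is a continuous process $X$ of nonnegative Hermitian $2\times2$ matrices such that $X_0=x$, $M_t:=X_t-2(2+\mu)t\,\Id$ is a local martingale, and
\begin{equation}\label{bra}
d\langle X_{ij},X_{kl}\rangle=2(X_{il}\delta_{kj}+X_{kj}\delta_{il})\,dt .
\end{equation}
We write $\Prob_x^\mu,\E_x^\mu$ for its law and expectation, and set $T_0:=\inf\{t:\det X_t=0\}$.
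\end{defi}

If $B$ is a $2\times2$ complex Brownian matrix, then $B^\star B$ has index $0$, and every nonnegative solution of $dX=\sqrt X\,dB+dB^\star\sqrt X+2(2+\mu)\Id\,dt$ has index $\mu$. What follows holds for any process as in the definition, so uniqueness in law plays no role.

By (\ref{bra}), if $H$ is Hermitian, continuous and adapted, then
\begin{equation}\label{qv}
\int\tr(H\,dM)\quad\text{has quadratic variation}\quad 4\int\tr(HXH)\,dt .
\end{equation}
Also by (\ref{bra}), $d\det X=\det X\,\tr(X^{-1}dX)-2\tr X\,dt$ before $T_0$. Since $\tr X=\det X\tr(X^{-1})$, It\^o's formula and (\ref{qv}) give
\begin{equation}\label{logdet}
d\log\det X=\tr(X^{-1}dX)-4\tr(X^{-1})\,dt=\tr(X^{-1}dM)+2\mu\tr(X^{-1})\,dt .
\end{equation}

\begin{lem}\label{mart}
Let $\nu\geq|\mu|$, $\alpha=(\nu-\mu)/2$ and $\kappa=(\nu^2-\mu^2)/2$. For $t>0$ and $u\in\Omega$,
\begin{equation*}
\E_x^\mu\left[\Big(\frac{\det X_t}{\det x}\Big)^{\alpha}e^{-\kappa A_t-\tr(uX_t)};\,T_0>t\right]
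=\frac{\exp\big(-\tr(xu(\Id+2tu)^{-1})\big)}{\det(\Id+2tu)^{2+\nu}} .
\end{equation*}
In particular, $T_0=\infty$ almost surely when $\mu=0$.
\end{lem}

\begin{proof}
For $s\le t$, put $u_s=u(\Id+2(t-s)u)^{-1}$, so that $u_s\geq u_0>0$ and $du_s=2u_s^2\,ds$. For $s<T_0$, put $H_s=\alpha X_s^{-1}-u_s$ and
\begin{equation*}
L_s=\alpha\log\det X_s-\kappa A_s-\tr(u_sX_s)-(2+\nu)\log\det(\Id+2(t-s)u).
\end{equation*}
The last term has derivative $2(2+\nu)\tr u_s$. Using (\ref{logdet}) and $2\alpha\mu-\kappa=-2\alpha^2$, we get
\begin{align*}
dL&=\tr(H\,dM)+\big\{(2\alpha\mu-\kappa)\tr(X^{-1})+2(\nu-\mu)\tr u_s-2\tr(u_s^2X)\big\}ds\\
&=\tr(H\,dM)-2\tr(HXH)\,ds .
\end{align*}
By (\ref{qv}), $e^L$ is a local martingale before $T_0$. It is bounded, since $e^{L_s}\leq(\det X_s)^\alpha e^{-\tr(u_0X_s)}$.

Suppose $\alpha>0$. Stop $e^L$ at $t\wedge\inf\{s:\det X_s\le1/n\}$ and let $n\to\infty$. The stopped value tends to $e^{L_t}$ if $T_0>t$, and to $0$ otherwise. Hence $\E_x^\mu[e^{L_t};T_0>t]=e^{L_0}$, which is the claim. The case $\alpha=0$ follows by dominated convergence as $\nu\downarrow\mu$. For the last assertion, take $\mu=\nu=0$ and let $u\to0$.
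\end{proof}

\begin{nota}\label{scal}
The process $(X_{2ts}/2t)_{s\geq0}$ has the same index as $X$ and starts at $x/2t$. Its functional $A$ at time $1/2$ is the original $A_t$. It is therefore enough to treat $t=1/2$.
\end{nota}

\section{Inversion of the Laplace transform}

For smooth functions $f,g$ on $(0,\infty)$ and $z\in\Omega$, set
\begin{equation*}
[f,g](z):=\frac{f(z_1)g(z_2)-f(z_2)g(z_1)}{z_1-z_2}.
\end{equation*}
This is bilinear and antisymmetric in $(f,g)$, and extends smoothly to $z_1=z_2$. We write $\hat f(w)=\int_0^\infty e^{-ws}f(s)\,ds$.

\begin{lem}\label{cone}
If $\hat f$ and $\hat g$ converge absolutely on $(0,\infty)$, then for every $w\in\Omega$,
\begin{equation*}
\int_\Omega e^{-\tr(wz)}[f,g](z)\,dz=-\pi\,[\hat f,\hat g](w),
\end{equation*}
and the integral converges absolutely.
\end{lem}

\begin{proof}
By unitary invariance, we may take $w$ diagonal. Suppose first that $w_1\neq w_2$. Use the coordinates $z_1>z_2$, $z_{11}$ and $\arg z_{12}$. They determine $z$ through
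\begin{equation*}
z_{22}=z_1+z_2-z_{11},\qquad |z_{12}|^2=(z_1-z_{11})(z_{11}-z_2),\qquad z_2<z_{11}<z_1 .
\end{equation*}
Once $\arg z_{12}$ is integrated out, $dz$ becomes $\pi\,dz_{11}\,dz_{22}\,d|z_{12}|^2=\pi(z_1-z_2)\,dz_{11}\,dz_1\,dz_2$. Moreover,
\begin{equation*}
\int_{z_2}^{z_1}e^{-w_1z_{11}-w_2(z_1+z_2-z_{11})}\,dz_{11}=\frac{e^{-w_1z_1-w_2z_2}-e^{-w_1z_2-w_2z_1}}{w_2-w_1}.
\end{equation*}
This shows absolute convergence. Exchanging $z_1$ and $z_2$ in the second term, we find that the integral equals
\begin{equation*}
\frac{\pi}{w_2-w_1}\int_0^\infty\!\!\int_0^\infty\big(f(z_1)g(z_2)-f(z_2)g(z_1)\big)e^{-w_1z_1-w_2z_2}\,dz_1\,dz_2=-\pi[\hat f,\hat g](w).
\end{equation*}
The case $w_1=w_2$ follows by dominated convergence.
\end{proof}

To $z\in\Omega$ we attach $\lambda_i=2\sqrt{z_i}$ and
\begin{equation}\label{pck}
p=\lambda_1-\lambda_2,\qquad c=2\sqrt{\lambda_1\lambda_2},\qquad k(r)=\frac{\sinh(p\sqrt{1-r^2})}{p},
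\end{equation}
with $k(r)=\sqrt{1-r^2}$ if $p=0$. For $\nu\ge0$, we define a positive continuous function on $\Omega$ by
\begin{equation*}
\Phi_\nu(z):=\frac4\pi\int_0^1k(r)I_{2\nu}(cr)\,dr ,
\end{equation*}
and we put
\begin{equation*}
g_\nu(s):=s^{\nu/2}I_\nu(2\sqrt s)=\sum_{n\ge0}\frac{s^{n+\nu}}{n!\,\Gamma(n+\nu+1)} .
\end{equation*}

\begin{lem}\label{phi}
We have $(\det z)^{\nu/2}\Phi_\nu(z)=[g_{\nu+1},g_\nu](z)$. Consequently, for $w\in\Omega$,
\begin{equation}\label{lapphi}
\int_\Omega e^{-\tr(wz)}(\det z)^{\nu/2}\Phi_\nu(z)\,dz=\pi(\det w)^{-2-\nu}e^{\tr(w^{-1})}.
\end{equation}
\end{lem}

\begin{proof}
We start from the product formula, proved in the Appendix:
\begin{equation}\label{prod}
I_\nu(\lambda_1)I_\nu(\lambda_2)=\frac2\pi\int_0^1\frac{\cosh(p\sqrt{1-r^2})}{\sqrt{1-r^2}}\,I_{2\nu}(cr)\,dr .
\end{equation}
The operator $\lambda_1\partial_{\lambda_1}-\lambda_2\partial_{\lambda_2}$ kills $c$ and sends $p$ to $\lambda_1+\lambda_2$. Applying it to (\ref{prod}), and using $\lambda I_\nu'=\nu I_\nu+\lambda I_{\nu+1}$, we obtain
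\begin{equation*}
\lambda_1I_{\nu+1}(\lambda_1)I_\nu(\lambda_2)-\lambda_2I_{\nu+1}(\lambda_2)I_\nu(\lambda_1)=\tfrac12(\lambda_1^2-\lambda_2^2)\Phi_\nu(z)=2(z_1-z_2)\Phi_\nu(z).
\end{equation*}
Multiplying by $\frac12(\det z)^{\nu/2}$ gives the first claim. Termwise integration gives $\hat g_\nu(s)=s^{-\nu-1}e^{1/s}$, so $[\hat g_{\nu+1},\hat g_\nu](w)=-(\det w)^{-2-\nu}e^{\tr(w^{-1})}$. Now apply Lemma \ref{cone}.
\end{proof}

\begin{pro}\label{ker}
Let $\nu\ge|\mu|$, $\kappa=(\nu^2-\mu^2)/2$ and $t=1/2$. Then, as measures on $\Omega$,
\begin{equation*}
\E_x^\mu\big[e^{-\kappa A_t};\,X_t\in dy,\ T_0>t\big]=\frac1\pi\Big(\frac{\det y}{\det x}\Big)^{\mu/2}e^{-\tr(x+y)}\,\Phi_\nu(\sqrt x\,y\sqrt x)\,dy .
\end{equation*}
\end{pro}

\begin{proof}
Integrate $(\det y/\det x)^{(\nu-\mu)/2}e^{-\tr(uy)}$ against the right side, where $u\in\Omega$. Put $z=\sqrt x\,y\sqrt x$, so that $dz=(\det x)^2dy$, and put $w=x^{-1/2}(\Id+u)x^{-1/2}$. By (\ref{lapphi}), the result is
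\begin{equation*}
\frac{e^{-\tr x}}{\pi(\det x)^{2+\nu}}\int_\Omega e^{-\tr(wz)}(\det z)^{\nu/2}\Phi_\nu(z)\,dz=\frac{\exp\big(-\tr x+\tr(x(\Id+u)^{-1})\big)}{\det(\Id+u)^{2+\nu}}.
\end{equation*}
By Lemma \ref{mart}, the left side gives the same value. We conclude by uniqueness of Laplace transforms.
\end{proof}

\section{Generalized Hartman-Watson law}

Here $\mu=0$. A conditional law given $X_t=y$ is determined only for almost every $y$. We select the version which is weakly continuous in $y$; its existence is part of the proof.

\begin{teo}\label{main}
Let $x,y\in\Omega$ and $t>0$. Let $\lambda_1\geq\lambda_2$ be the eigenvalues of $\sqrt{xy}/t$, and define $p,c,k$ by (\ref{pck}). Under $\Prob_x^0(\,\cdot\,|X_t=y)$, the variable $A_t$ has on $(0,\infty)$ the density
\begin{equation}\label{dens}
q(v)=\frac{\sqrt{\lambda_1\lambda_2}}{\pi\sqrt{2\pi v}\,D}\int_0^1\!\!\int_0^\infty r\,k(r)\,e^{-cr\cosh\eta}\,e^{-\frac{2(\eta^2-\pi^2)}{v}}\sinh\eta\,\sin\frac{4\pi\eta}{v}\,d\eta\,dr,
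\end{equation}
where
\begin{equation}\label{den}
D=\int_0^1k(r)I_0(cr)\,dr=\int_0^1\!\!\int_0^1\frac{\sigma\cosh(p\sigma\sqrt{1-\tau^2})}{\sqrt{1-\tau^2}}\,I_0(c\sigma\tau)\,d\sigma\,d\tau .
\end{equation}
When $\lambda_1=\lambda_2=\lambda$, this reads
\begin{equation}\label{equal}
q(v)=\frac{4\lambda e^{2\pi^2/v}}{\pi^2\sqrt{2\pi v}\;{}_1F_2(\frac12;1,2;\lambda^2)}\int_0^\infty G(2\lambda\cosh\eta)\,e^{-\frac{2\eta^2}{v}}\sinh\eta\,\sin\frac{4\pi\eta}{v}\,d\eta,
\end{equation}
with $G(a)=\dfrac13+\dfrac\pi2\,\dfrac{\mathbf L_2(a)-I_2(a)}{a}$ and $\mathbf L_2$ the modified Struve function.
\end{teo}

\begin{proof}
By Remark \ref{scal}, take $t=1/2$. Then $\lambda_i=2\sqrt{z_i}$ for $z=\sqrt x\,y\sqrt x$. We have $T_0=\infty$, so Proposition \ref{ker}, used for $\nu$ and for $0$, gives for almost every $y$
\begin{equation}\label{ratio}
\E_x^0\big[e^{-\nu^2A_t/2}\,\big|\,X_t=y\big]=\frac{\Phi_\nu(z)}{\Phi_0(z)}=\frac{\int_0^1k(r)I_{2\nu}(cr)\,dr}{\int_0^1k(r)I_0(cr)\,dr}.
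\end{equation}
Yor's formula (\ref{yor}) gives $I_{2\nu}(cr)=\int_0^\infty e^{-\nu^2v/2}\,\frac14\theta_{cr}(v/4)\,dv$, with $\theta_{cr}\ge0$. By Tonelli's theorem, the right side of (\ref{ratio}) is the Laplace transform at $\nu^2/2$ of the probability density
\begin{equation}\label{mix}
q(v)=\frac1{4D}\int_0^1k(r)\,\theta_{cr}(v/4)\,dr .
\end{equation}
Applying (\ref{ratio}) to all rational $\nu\geq 0$, we see that $q$ is a conditional density of $A_t$. It is weakly continuous in $y$ because its Laplace transform is continuous in $y$. Inserting (\ref{theta}) in (\ref{mix}) gives (\ref{dens}).

It remains to put the result in the other stated forms. In the double integral of (\ref{den}), replace $\tau$ by $r=\sigma\tau$ and use
\begin{equation*}
\int_r^1\frac{\sigma\cosh(p\sqrt{\sigma^2-r^2})}{\sqrt{\sigma^2-r^2}}\,d\sigma=k(r).
\end{equation*}
If $\lambda_1=\lambda_2=\lambda$, then $k(r)=\sqrt{1-r^2}$ and $c=2\lambda$. Termwise integration, with the beta integral and the duplication formula, gives
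\begin{align*}
D&=\frac\pi4\sum_{n\ge0}\frac{(\frac12)_n\,\lambda^{2n}}{(2)_n\,(n!)^2}=\frac\pi4\,{}_1F_2(\tfrac12;1,2;\lambda^2),\\
\int_0^1r\sqrt{1-r^2}\,e^{-ar}\,dr&=\frac\pi4\sum_{n\geq0}\frac{(-a/2)^n}{\Gamma(\frac{n+1}2)\Gamma(\frac{n+5}2)}=G(a).
\end{align*}
Indeed, in the last series, the term $n=0$ contributes $1/3$, the odd terms $-\pi I_2(a)/2a$, and the remaining terms $\pi\mathbf L_2(a)/2a$. Since (\ref{dens}) converges absolutely, we may integrate first in $r$, which gives (\ref{equal}).
\end{proof}

\begin{nota}
For $t=1$, Theorem \ref{main} is Proposition 8 of Demni (2007), with one correction: $G$ is printed there with $\mathbf L_2+I_2$ in place of $\mathbf L_2-I_2$. The printed function is $G(-a)$, which grows exponentially and makes the integral in (\ref{equal}) diverge. The proof given there does lead to the integral $\int_0^1r\sqrt{1-r^2}e^{-ar}dr$, so the slip is only in its evaluation.
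\end{nota}

\begin{nota}
Formula (\ref{mix}) has a direct meaning. Choose $R\in(0,1)$ with density $k(r)I_0(cr)/D$. Given $R$, the variable $A_t/4$ has the classical Hartman-Watson law of parameter $cR$.
\end{nota}

\section{The law of $T_0$}

Proposition \ref{ker} with $\mu=-\nu$ also gives the result of Section 7 of Demni (2007).

\begin{teo}\label{hit}
Let $0<\nu<1$ and $F(s)={}_1F_1(2;\nu+1;s)$. Under $\Prob_x^{-\nu}$, the variable $S_0:=1/(2T_0)$ has on $(0,\infty)$ the density
\begin{equation*}
v\mapsto\frac{(x_1x_2)^\nu v^{2\nu-2}e^{-(x_1+x_2)v}}{\Gamma(\nu)\Gamma(\nu+1)}\,\frac{F(x_1v)-F(x_2v)}{x_1-x_2}.
\end{equation*}
When $x_1=x_2=\lambda$, the density is $\dfrac{2\lambda^{2\nu}v^{2\nu-1}e^{-\lambda v}}{\Gamma(\nu)\Gamma(\nu+2)}\,{}_1F_1(\nu-1;\nu+2;-\lambda v)$.
\end{teo}

\begin{proof}
Put $b_n(s)=e^{-s}s^{n+\nu}/\Gamma(n+\nu+1)$, $U=\sum_{n\ge0}b_n$ and $V=\sum_{n\ge0}nb_n$. For $f=s^{-\nu}g_{\nu+1}$ and $g=s^{-\nu}g_\nu$, termwise integration gives
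\begin{equation*}
\hat f(1/s)=s^{1-\nu}e^sV(s),\qquad \hat g(1/s)=s^{1-\nu}e^sU(s).
\end{equation*}
Integrate Proposition \ref{ker} over $\Omega$, with $\kappa=0$ and $z=\sqrt x\,y\sqrt x$. By Lemmas \ref{phi} and \ref{cone},
\begin{equation*}
\Prob_x^{-\nu}(T_0>\tfrac12)=\frac{(\det x)^{\nu-2}e^{-\tr x}}{\pi}\int_\Omega e^{-\tr(x^{-1}z)}[f,g](z)\,dz=[V,U](x).
\end{equation*}
By scaling, $\Prob_x^{-\nu}(S_0<v)=[V,U](vx)$. This is $O(v^{2\nu})$ as $v\to0$, so there is no atom at $0$.

Summing the relations $sb_n'=(n+\nu)b_n-(n+\nu+1)b_{n+1}$ gives $sU'=\nu b_0$ and $sV'-V=\nu(U-b_0)$. Hence
\begin{equation*}
v\frac{d}{dv}[V,U](vx)=\big([sV'-V,U]+[V,sU']\big)(vx)=\nu\,[U+V,b_0](vx).
\end{equation*}
Since $U+V=\sum_n(n+1)b_n=b_0F$, this is the first formula. If $x_1=x_2=\lambda$, its difference quotient becomes $vF'(\lambda v)$, and Kummer's transformation gives $F'(s)=\frac{2}{\nu+1}e^s\,{}_1F_1(\nu-1;\nu+2;-s)$.
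\end{proof}

\section{Conclusion}

Both explicit laws come from Proposition \ref{ker}, at the two parameter values $\mu=0$ and $\mu=-\nu$. The restriction to $2\times2$ matrices is used in an essential way at two points. It reduces the integration over the unitary group to the one-variable integral of Lemma \ref{cone}. It also leaves only two Bessel factors, which (\ref{prod}) merges into one.

\section{Appendix: special functions}

\subsection{Bessel and Struve functions}
We write $(a)_n=a(a+1)\cdots(a+n-1)$. All hypergeometric functions in this paper have a scalar argument. For $\nu\geq0$,
\begin{equation*}
I_\nu(a)=\sum_{n\ge0}\frac{(a/2)^{2n+\nu}}{n!\,\Gamma(n+\nu+1)},\qquad
\mathbf L_2(a)=\sum_{n\ge0}\frac{(a/2)^{2n+3}}{\Gamma(n+\frac32)\Gamma(n+\frac72)} .
\end{equation*}
Yor (1980) proved the following; see also Matsumoto and Yor (2005). For $\rho>0$, the function
\begin{equation}\label{theta}
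\theta_\rho(s)=\frac{\rho}{\sqrt{2\pi^3s}}\int_0^\infty e^{-\frac{\eta^2-\pi^2}{2s}}e^{-\rho\cosh\eta}\sinh\eta\,\sin\frac{\pi\eta}{s}\,d\eta,\qquad s>0,
\end{equation}
is nonnegative and satisfies
\begin{equation}\label{yor}
\int_0^\infty e^{-\nu^2s/2}\,\theta_\rho(s)\,ds=I_\nu(\rho),\qquad \nu\ge0 .
\end{equation}
The classical Hartman-Watson law of parameter $\rho$ has density $\theta_\rho/I_0(\rho)$.

\subsection{The product formula}
Formula (\ref{prod}) is classical (Gradshteyn and Ryzhik 1994). Here is a proof, which starts like the usual one for the case $\lambda_1=\lambda_2$, due to Neumann.

Let $\nu$ first be an integer, so that $I_\nu(\lambda)=\E\,e^{\lambda\cos\varphi+i\nu\varphi}$ for a uniform angle $\varphi$. If $\varphi,\psi$ are independent uniform angles, then so are $\varphi+\psi$ and $\varphi-\psi$. Thus
\begin{equation*}
I_\nu(\lambda_1)I_\nu(\lambda_2)=\E\exp\big((\lambda_1+\lambda_2)\cos\varphi\cos\psi-p\sin\varphi\sin\psi+2i\nu\varphi\big).
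\end{equation*}
The mean in $\psi$ of $e^{a\cos\psi+b\sin\psi}$ depends only on $a^2+b^2$, which here equals $p^2+c^2\cos^2\varphi$. The last expectation is therefore
\begin{equation*}
\E\exp(p\cos\psi+c\cos\varphi\sin\psi+2i\nu\varphi)=\E\big[e^{p\cos\psi}I_{2\nu}(c\sin\psi)\big].
\end{equation*}
Since $I_{2\nu}$ is even, setting $r=|\sin\psi|$ gives (\ref{prod}).

For real $\nu\ge0$, multiply both sides of (\ref{prod}) by $\Gamma(\nu+1)^2(4/\lambda_1\lambda_2)^\nu$ and expand. By the beta integral and the duplication formula, the claim becomes
\begin{equation*}
\sum_{i,j\ge0}\frac{(\lambda_1/2)^{2i}(\lambda_2/2)^{2j}}{i!\,j!\,(\nu+1)_i(\nu+1)_j}
=\sum_{i,j\ge0}\frac{(\nu+\frac12)_i\,(\lambda_1\lambda_2)^i\,(p/2)^{2j}}{i!\,j!\,(2\nu+1)_i(\nu+1)_{i+j}} .
\end{equation*}
On each side, the part of degree $2n$ in $(\lambda_1,\lambda_2)$ is the finite sum over $i+j=n$, a rational function of $\nu$. These two rational functions agree at every nonnegative integer, so they are equal. \hfill$\square$

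\end{document}
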